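# Type safety of non-terminating type families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haskell lets programmers define functions on types by equations that may repeat variables and need not terminate. Type safety requires that these equations never identify two different data types. We refute the conjecture of Eisenberg, Vytiniotis, Peyton Jones and Weirich that their overlap check guarantees this. We then determine the most permissive pairwise check that does, and show that it is decidable in polynomial time. We also prove that the original check is safe under a syntactic restriction on recursive calls, with no termination assumption.

## 1 Introduction

A type family is a function on types, defined by equations [12]. Haskell is compiled to System FC [14], where these equations become axioms and a value can be cast along any equality derived from them. The language is therefore type safe only if the axioms are *consistent*: they must not prove, for instance, that `Int` equals `Bool`.

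Consistency is usually deduced from confluence. But the equations of a type family may repeat a variable on the left, and they may be non-terminating. Together, these two features break confluence [6, 8].

When they introduced closed type families, Eisenberg, Vytiniotis, Peyton Jones and Weirich [5] designed an overlap check based on unification over infinite types. They proved consistency for terminating families and conjectured it in general. Later works avoid the question, by removing equality tests from the calculus [4] or by changing the meaning of type families [11]. We show that the conjecture is false.

**Example 1.** Let `T` and `F` be two different data types, say `Int` and `Bool`. The first family below is the usual equality test on types. Each of the others has a single, left-linear equation.

```haskell
type family E a b where
  E a a = T
  E a b = F

type family Phi x y where Phi x y = E (E (Phi x y) x) (E y F)
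type family U       where U = Phi F U
type family V       where V = Phi V T
```

These declarations pass the check of [5]. Yet System FC proves that `Phi F T` is equal both to `T` and to `F`.

This raises the question of which overlap checks are sound. Our main result is an exact answer. Call two equations *coherent* if, whenever instances of their left-hand sides carry no conflicting symbols, the same holds of the right-hand sides. We prove the following.

- Pairwise coherent equations are consistent, whether or not they terminate. Families that only pass the check of [5], like `E`, can be added as long as no recursive call occurs in their arguments (Theorem 13).
- A pairwise overlap check is sound if and only if it accepts only coherent pairs (Theorem 18).
- Coherence is decidable in polynomial time (Theorem 20).

**Outline.** Section 2 presents type families and the check of [5]. Section 3 shows that this check does not ensure consistency. Section 4 introduces the new criterion and proves that it is sound, optimal and decidable. Section 5 discusses earlier results.

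## 2 Type families

We fix a countable set of variables and two disjoint countable sets of *symbols*, the *constructors* and the *families*. Each contains infinitely many symbols of every arity. We write $\mathsf T$ and $\mathsf F$ for two distinct nullary constructors.

**Definition 2 (Types and rules).** Types are given by
$$t ::= x \mid g(t_1,\dots,t_n) \mid \forall x.t$$
where $g$ is a symbol of arity $n$, and are taken modulo renaming of bound variables. A *term* is a type without $\forall$. A *pattern* is a term without families.

A *rule* is a pair $l\to r$, where $l=f(p_1,\dots,p_n)$ for a family $f$ and patterns $p_i$, and $r$ is a term whose variables occur in $l$. It is *left-linear* if no variable occurs twice in $l$. A *pattern instance* of a rule is obtained by substituting patterns for its variables. A *system* is a possibly infinite set of rules.

Function types and type application are regarded as binary constructors. We ignore kinds. This can only add equalities, so our consistency results also hold with kinds.

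**Definition 3 (Consistency).** Given a system, let $\sim$ be the least congruence on types such that:

1. $l\sigma\sim r\sigma$ for every rule $l\to r$ and substitution $\sigma$;
2. if $c(t_1,\dots,t_n)\sim c(u_1,\dots,u_n)$ for a constructor $c$, then $t_i\sim u_i$ for all $i$;
3. if $\forall x.t\sim\forall x.u$, then $t\{x:=v\}\sim u\{x:=v\}$ for all types $v$.

The system is *consistent* if $\sim$ relates no two types headed by different constructors, or by a constructor and $\forall$.

These are the ways of building closed coercions in System FC. Consistency is the hypothesis under which the type safety of that calculus is proved [14, 5].

To compare rules, we evaluate their variables in partial and possibly infinite trees.

**Definition 4 (Trees).** We add to the symbols a countably infinite set $\mathcal K$ of constants that do not occur in types.

A *path* is a word $g_1i_1\cdots g_ki_k$ with $k\ge0$, where $g_j$ is a symbol and $1\le i_j\le\mathrm{arity}(g_j)$. A *branch* is a path followed by a symbol. Two branches *clash* if they have prefixes $wg$ and $wg'$, where $w$ is a path and $g\neq g'$. Two sets of branches *agree*, written $X\smile Y$, if no branch of $X$ clashes with a branch of $Y$. Otherwise they clash.

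A *tree* is a set of branches that agrees with itself and contains every branch that is a prefix of one of its elements. A non-empty tree is uniquely of the form
$$g(X_1,\dots,X_n)=\{g\}\cup\{g\,i\,\alpha\mid 1\le i\le n,\ \alpha\in X_i\}.$$

Let $\mathcal D$ be the set of trees without families. A *valuation* $\theta$ maps variables to $\mathcal D$, and turns every term $t$ into a tree $t\theta$. When a term is used as a tree, its variables are read as $\emptyset$.

A union of pairwise agreeing trees is a tree. Hence two trees agree exactly when they are included in a common tree.

Whenever we compare two rules, we first rename them so that they share no variable.

**Definition 5 (Compatibility).** Two rules $l\to r$ and $l'\to r'$ are *compatible* if $l\theta=l'\theta$ implies $r\theta=r'\theta$ for every valuation $\theta$.

We now recall the check of [5]. Two equations pass it if their left-hand sides have no unifier, even over infinite types, or have a most general unifier that equates their right-hand sides. Such equations are compatible: filling the missing parts of trees with a new constant turns a valuation into a substitution of possibly infinite types.

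The equations of an *open* family must pass this check pairwise. A *closed* family is a list $l_1\to r_1,\dots,l_n\to r_n$. The axiom $l_i\sigma\sim r_i\sigma$ is available if, for every $j<i$,

- equations $i$ and $j$ pass the check, or
- $l_j$ and $l_i\sigma^\flat$ have no unifier, even over infinite types.

Here the *flattening* $\sigma^\flat$ is obtained from $\sigma$ by replacing maximal family applications with new variables, identical applications receiving the same variable. Haskell does not allow quantified types as arguments of families. If one arises by instantiation, we flatten it in the same way.

We represent a closed family by the set of rules $l_i\sigma^\flat\to r_i\sigma^\flat$ so obtained. Each is compatible with the equations of index at most $i$, hence with their pattern instances. So every accepted program gives a system of pairwise compatible rules, of which its axioms are instances.

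## 3 Failure of consistency

We begin with a fixed-point argument. It is a variant of the one by which Plotkin and Simpson showed that a Mal'cev operator is inconsistent with the λ-calculus (see [13]).

**Lemma 6.** *Let $K(x,y,z)$ be a term such that $K(\mathsf F,z,z)\sim\mathsf T$ and $K(z,\mathsf T,z)\sim\mathsf F$. If the system contains the rules*
$$\Phi(x,y)\to K(x,y,\Phi(x,y)),\qquad U\to\Phi(\mathsf F,U),\qquad V\to\Phi(V,\mathsf T),$$
*then $\mathsf T\sim\mathsf F$.*

*Proof.* We have
$$U\sim\Phi(\mathsf F,U)\sim K(\mathsf F,U,\Phi(\mathsf F,U))\sim K(\mathsf F,U,U)\sim\mathsf T,$$
$$V\sim\Phi(V,\mathsf T)\sim K(V,\mathsf T,\Phi(V,\mathsf T))\sim K(V,\mathsf T,V)\sim\mathsf F.$$
Therefore $\mathsf T\sim U\sim\Phi(\mathsf F,U)\sim\Phi(\mathsf F,\mathsf T)\sim\Phi(V,\mathsf T)\sim V\sim\mathsf F$. ∎

**Theorem 7.** *Let $\Phi$, $U$ and $V$ be as in Example 1, and let $E$ be any of the following families:*

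1. *the closed family $E(a,a)\to\mathsf T$; $E(a,b)\to\mathsf F$;*
2. *the left-linear closed family $E(\mathsf T,\mathsf F)\to\mathsf F$; $E(a,b)\to\mathsf T$;*
3. *the open family $E(a,a)\to\mathsf T$, $E(\mathsf T,\mathsf F)\to\mathsf F$.*

*Then the program passes the check of [5], and System FC has a closed coercion between $\mathsf T$ and $\mathsf F$.*

*Proof.* All types involved have kind $\star$. The terms $E(a,a)$ and $E(\mathsf T,\mathsf F)$ have no unifier, finite or infinite. So the program is accepted, and in all three cases we have the axioms $E(\mathsf T,\mathsf F)\sim\mathsf F$ and $E(t,t)\sim\mathsf T$ for every family application $t$. In case 2, this is because $E(t,t)$ flattens to $E(a,a)$.

Take $K(x,y,z)=E(E(z,x),E(y,\mathsf F))$. The proof of Lemma 6 uses two instances of its hypotheses, and both follow from these axioms:
$$K(\mathsf F,U,U)=E(E(U,\mathsf F),E(U,\mathsf F))\sim\mathsf T,$$
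$$K(V,\mathsf T,V)=E(E(V,V),E(\mathsf T,\mathsf F))\sim E(\mathsf T,\mathsf F)\sim\mathsf F.\qquad∎$$

Case 2 shows that forbidding repeated variables in programs is not enough, since flattening reintroduces them.

Theorem 7 is a statement about System FC. A constraint solver that normalizes types eagerly may diverge on $U$ and $V$, and we do not claim that a particular compiler finds this coercion.

## 4 An exact consistency criterion

We first define coherence and use it to build a model of types. We then show that no weaker pairwise condition is sound, and explain how to decide it.

### 4.1 Coherence

The definition is that of compatibility, with equality replaced by agreement.

**Definition 8 (Coherence).** Two rules $l\to r$ and $l'\to r'$ are *coherent* if $l\theta\smile l'\theta$ implies $r\theta\smile r'\theta$ for every valuation $\theta$.

**Lemma 9.**

- (a) *Coherence is reflexive, symmetric and inherited by pattern instances.*
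- (b) *If two rules are coherent and $l\theta\subseteq l'\theta$, then $r\theta\subseteq r'\theta$. In particular, coherent rules are compatible.*
- (c) *Compatible left-linear rules are coherent.*

*Proof.* (a) If $l\theta_1\smile l\theta_2$, then $\theta_1(x)\smile\theta_2(x)$ for every variable $x$ of $l$, so $r\theta_1\smile r\theta_2$. Symmetry is clear. Finally, a pattern substitution followed by a valuation is a valuation.

(b) By coherence, $r\theta\smile r'\theta$. Suppose that the inclusion fails, and let $wg$ be a shortest branch in $r\theta\setminus r'\theta$. The branches that are proper prefixes of $wg$ belong to $r'\theta$. By agreement, $r'\theta$ has no branch of the form $wg'$. Hence $w=w_0v$, where $w_0$ leads to a variable $y$ of $r'$.

Choose $d\in\{\mathsf T,\mathsf F\}$ different from $g$, and add the branch $vd$ to $\theta(y)$. This gives a valuation $\theta'$ with $l\theta'=l\theta\subseteq l'\theta'$. So the left-hand sides agree under $\theta'$, whereas $wg\in r\theta'$ and $wd\in r'\theta'$. This contradicts coherence.

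(c) Suppose that $l\theta\smile l'\theta$, and let $X=l\theta\cup l'\theta$. Since $l$ and $l'$ are linear and share no variable, there is a valuation $\theta'$, pointwise larger than $\theta$, with $l\theta'=X=l'\theta'$. Then $r\theta$ and $r'\theta$ are both included in $r\theta'=r'\theta'$. ∎

**Example 10.** The rules $E(x,x)\to\mathsf T$ and $E(\mathsf T,\mathsf F)\to\mathsf F$ of our running example are not coherent: take $\theta(x)=\emptyset$.

The following rules for conjunction are pairwise coherent:
$$\mathsf F\wedge x\to\mathsf F,\quad \mathsf T\wedge x\to x,\quad x\wedge\mathsf F\to\mathsf F,\quad x\wedge\mathsf T\to x,\quad x\wedge x\to x.$$
The first four are left-linear and pairwise compatible. Each is also compatible with $x\wedge y\to x$ or with $x\wedge y\to y$, and the fifth is a pattern instance of both.

Coherence does not always come from a linearization in this way. For a third constant $\mathsf C$, the rules $f(x,x)\to x$ and $f(\mathsf T,\mathsf F)\to\mathsf C$ are coherent, because their left-hand sides agree only when $\theta(x)=\emptyset$.

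Coherence also gives a discipline for closed families: allow the axiom $l_i\sigma\sim r_i\sigma$ when $l_i\sigma^\flat\to r_i\sigma^\flat$ is coherent with every earlier equation. By Lemma 9(a), the resulting rules are pairwise coherent.

### 4.2 Soundness

We prove consistency for systems that mix coherent families with merely compatible ones.

**Definition 11 (Stratified system).** A system is *stratified* if every family can be given a rank in $\mathbb N$ so that:

- the rules of a family of rank 0 are pairwise coherent;
- the rules of a family of positive rank are pairwise compatible;
- in a rule $f(\vec p)\to r$, every family occurring in $r$ has rank at most that of $f$, and strictly smaller rank if it occurs inside an argument of a family of positive rank.

An *interpretation* $I$ gives a function $I_f:\mathcal D^n\to\mathcal D$ for each family $f$ of arity $n$. For a tree $X$ with finitely many branches ending in a family, we define $\mathrm{ev}_I(X)\in\mathcal D$ by induction on the greatest length of such a branch:
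$$\mathrm{ev}_I(X)=X\ \text{ if }X\in\mathcal D,\qquad \mathrm{ev}_I(c(\vec X))=c(\mathrm{ev}_I(\vec X)),\qquad \mathrm{ev}_I(f(\vec X))=I_f(\mathrm{ev}_I(\vec X)).$$
The same induction on $Y$ shows:

> (∗) If $X\subseteq Y$ and $I_f$ is monotone for every family $f$ occurring in $Y$, then $\mathrm{ev}_I(X)\subseteq\mathrm{ev}_I(Y)$.

**Lemma 12.** *Every stratified system has an interpretation $I$ such that $\mathrm{ev}_I(l\theta)=\mathrm{ev}_I(r\theta)$ for all rules $l\to r$ and valuations $\theta$.*

*Proof.* We use the following fixed-point theorem [10]: if every chain of a poset, including the empty one, has a least upper bound, then every monotone map from the poset to itself has a fixed point. We define $I$ by induction on the rank.

*Rank 0.* Consider the interpretations of the families of rank 0 by monotone functions, ordered pointwise. Chains have least upper bounds, given by union. Define
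$$\Gamma(I)_f(\vec X)=\bigcup\{\mathrm{ev}_I(r\theta)\mid l\to r\text{ is a rule and } l\theta\subseteq f(\vec X)\}.$$

If $l\theta$ and $l'\theta'$ are included in $f(\vec X)$, they agree. By coherence, $r\theta\cup r'\theta'$ is a tree. By (∗), its evaluation contains $\mathrm{ev}_I(r\theta)$ and $\mathrm{ev}_I(r'\theta')$, which therefore agree. So the union defining $\Gamma(I)_f(\vec X)$ belongs to $\mathcal D$.

This union is clearly monotone in $\vec X$. It is monotone in $I$, by induction on $r$. Let $I$ be a fixed point of $\Gamma$. If $f(\vec X)=l\theta$, then $\mathrm{ev}_I(r\theta)$ is a member of the union, and it contains all the others by Lemma 9(b) and (∗). Hence $\mathrm{ev}_I(l\theta)=I_f(\vec X)=\mathrm{ev}_I(r\theta)$.

*Rank $k>0$.* Keep the interpretation of lower ranks fixed. Consider the interpretations of the families of rank $k$ by arbitrary functions, ordered pointwise. Define
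$$\Gamma(I)_f(\vec X)=\begin{cases}\mathrm{ev}_I(r\theta)&\text{if } f(\vec X)=l\theta\text{ for a rule } l\to r,\\ \emptyset&\text{otherwise.}\end{cases}$$
By compatibility, the tree $r\theta$ does not depend on the choice of the rule and of $\theta$.

Suppose that $I\le J$. We show $\mathrm{ev}_I(s\theta)\subseteq\mathrm{ev}_J(s\theta)$ by induction on the subterms $s$ of $r$ that are not inside an argument of a family of positive rank.

- If $s$ is a variable, the two sides are equal.
- If $s$ is headed by a constructor or a family of rank 0, its head denotes a fixed monotone function, and the induction hypothesis applies.
- If $s=g(\vec s)$ with $g$ of positive rank, then $\vec s$ contains no family of rank $k$. The arguments thus have the same values under $I$ and $J$, and $I_g\le J_g$.

So $\Gamma$ is monotone, and any fixed point satisfies the rules of rank $k$. ∎

**Theorem 13 (Soundness).** *Every stratified system is consistent. In particular, so is every system of pairwise coherent rules.*

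*Proof.* Let $\approx$ be defined like $\sim$, but without clause 3. By induction on derivations, $\approx$ is closed under substitution. We can therefore assign a constant of $\mathcal K$ to each quantified type, so that $k(\forall x.t)=k(\forall x.u)$ if and only if $t\approx u$. With $I$ given by Lemma 12, define
$$[\![x]\!]=\emptyset,\qquad[\![\forall x.t]\!]=k(\forall x.t),\qquad[\![c(\vec t)]\!]=c([\![\vec t]\!]),\qquad[\![f(\vec t)]\!]=I_f([\![\vec t]\!]).$$

We prove that $t\approx u$ implies $[\![t]\!]=[\![u]\!]$, by induction on the derivation.

- For clause 1, let $\theta(x)=[\![x\sigma]\!]$. Then $[\![s\sigma]\!]=\mathrm{ev}_I(s\theta)$ for every term $s$, and Lemma 12 applies.
- Clause 2 holds because constructors are injective on trees.
- Congruence under $\forall$ holds by the choice of $k$.
- The other cases are immediate.

Consequently, $\forall x.t\approx\forall x.u$ implies $t\approx u$, and so $t\{x:=v\}\approx u\{x:=v\}$. Thus $\approx$ satisfies clause 3 and coincides with $\sim$.

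Types headed by different constructors, or by a constructor and $\forall$, denote trees with different roots. So the system is consistent. For the last statement, give rank 0 to every family. ∎

**Corollary 14.** *A program that passes the check of [5] is consistent if no recursive or mutually recursive call occurs inside an argument of a family.*

*Proof.* Number the strongly connected components of the call graph from 1, callees first, and use these numbers as ranks. ∎

**Example 15.** Take the equality test $E$ of Example 1, together with
$$\begin{array}{ll}
\mathit{If}(\mathsf T,x,y)\to x, & \mathit{Mem}(x,\mathsf{Nil})\to\mathsf F,\\
\mathit{If}(\mathsf F,x,y)\to y, & \mathit{Mem}(x,\mathsf{Cons}(y,z))\to\mathit{If}(E(x,y),\mathsf T,\mathit{Mem}(x,z)),\\
\mathit{Loop}\to\mathsf{Cons}(\mathsf T,\mathit{Loop}). &
\end{array}$$
This system does not terminate. It is stratified, with $\mathit{If}$ and $\mathit{Loop}$ of rank 0, $E$ of rank 1 and $\mathit{Mem}$ of rank 2. Hence it is consistent. In Example 1, on the other hand, $E$ must have positive rank, and $\Phi$ calls itself inside an argument of $E$.

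### 4.3 Optimality

Open families can be extended in other modules. An overlap check should therefore look at two rules at a time, without depending on the definitions of the families that they call.

**Definition 16 (Overlap check).** An *overlap check* is a symmetric relation on rules such that:

1. it relates any two rules for different families, and any two left-linear rules whose left-hand sides do not unify;
2. if it relates two rules, it still does after one injective renaming of families is applied to both right-hand sides.

A system *passes* the check if any two distinct rules of it are related. The check is *sound* if every finite system that passes it is consistent.

Compatibility and coherence are overlap checks, and so is the check of [5] on open families.

A *witness* for two rules is a valuation $\theta$ whose values are finite trees of constructors, such that $l\theta\smile l'\theta$ while $r\theta$ and $r'\theta$ clash. Rules that are not coherent have a witness. Indeed, a clash involves only two branches, agreement is preserved when trees shrink, and the finitely many remaining constants of $\mathcal K$ can be renamed to unused constructors.

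**Lemma 17.** *Let $l\to r$ and $l'\to r'$ be two rules for a family $f$ that are not coherent, and suppose that $f$ does not occur in $r$ or $r'$. Then one can derive $\mathsf T\sim\mathsf F$ after adding finitely many left-linear rules, for families other than $f$, whose left-hand sides are pairwise non-unifiable.*

*Proof.* We add the rules along the way. This only enlarges $\sim$ and the relations defined from it below.

*Step 1: reduction to constant right-hand sides.* A witness gives a pattern substitution $\sigma$ such that $l\sigma\smile l'\sigma$ while $r\sigma$ and $r'\sigma$ clash. For each family $g$ occurring in $r$ or $r'$, add the rule $g(\vec x)\to c_g(\vec x)$, where the $c_g$ are distinct new constructors. Then $l\sigma\sim s$ and $l'\sigma\sim s'$ for two clashing patterns $s$ and $s'$.

Let $s_\circ$ and $s'_\circ$ be obtained from them by renaming all variable occurrences apart. Using new families, add the two rules for $\mathit{If}$ of Example 15, and
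$$\mathit{Test}(s_\circ)\to\mathsf T,\qquad \mathit{Test}(s'_\circ)\to\mathsf F.$$
We now have $\mathit{Test}(l\sigma)\sim\mathsf T$ and $\mathit{Test}(l'\sigma)\sim\mathsf F$, and these two terms agree.

Replace every variable of the first term by $x$, and every variable of the second by $y$. Cut both terms at the outermost positions where one of them has a variable. This gives a common context $G$ without variables and, after reordering its holes, patterns $a_i(x)$ and $b_j(y)$ such that
$$G[a_1(x),\dots,a_m(x),x,\dots,x]\sim\mathsf T,\qquad G[y,\dots,y,b_1(y),\dots,b_n(y)]\sim\mathsf F.\tag{1}$$

*Step 2: three relations.* On the terms with no variable other than $z$, define:

- $t\mathrel Q t'$ if there is a term $K(x,y,z)$ with $K(\mathsf F,z,z)\sim t$ and $K(z,\mathsf T,z)\sim t'$;
- $t\mathrel{Q^\uparrow}t'$ if there is $e$ with $t\mathrel Qe$ and $t'\mathrel Qe$;
- $t\mathrel{Q^\downarrow}t'$ if there is $e$ with $e\mathrel Qt$ and $e\mathrel Qt'$.

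Each of these relations $S$ is reflexive and closed under $\sim$ on both sides. Each is also preserved by every symbol: if $t_i\mathrel St_i'$ for all $i$, then $g(\vec t)\mathrel Sg(\vec t\,')$.

Taking $K=x$ and $K=y$ gives
$$\mathsf F\mathrel Qz\qquad\text{and}\qquad z\mathrel Q\mathsf T.\tag{2}$$
By Lemma 6, it suffices to obtain $\mathsf T\mathrel Q\mathsf F$.

*Step 3: a claim.* Let $S$ be one of the three relations. Suppose that there are terms $e^-$ and $e^+$ with
$$e^-\mathrel S\mathsf T,\quad e^-\mathrel S\mathsf F,\quad \mathsf T\mathrel Se^+,\quad \mathsf F\mathrel Se^+.$$
We claim that $\mathsf T\mathrel S\mathsf F$ holds after adding two rules. Put
$$\mathit{sel}(e;t_1,\dots,t_k)=\mathit{If}(e,t_1,\mathit{If}(e,t_2,\dots\mathit{If}(e,t_k,\mathsf T)\dots)).$$
Replacing the first $i-1$ displayed copies of $e$ by $\mathsf F$, and the next one by $\mathsf T$, gives a term equivalent to $t_i$. Hence, for every $i$,
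$$\mathit{sel}(e^-;\vec t)\mathrel St_i\qquad\text{and}\qquad t_i\mathrel S\mathit{sel}(e^+;\vec t).$$

For two new families $u$ and $v$, add the rules
$$u(z)\to\mathit{sel}\big(e^-;b_1(v(z)),\dots,b_n(v(z))\big),\qquad v(z)\to\mathit{sel}\big(e^+;a_1(u(z)),\dots,a_m(u(z))\big).$$
Then $a_i(u(z))\mathrel Sv(z)$ and $u(z)\mathrel Sb_j(v(z))$ for all $i$ and $j$. So the two left members of (1), taken at $x=u(z)$ and $y=v(z)$, are related by $S$. This proves the claim.

*Step 4: conclusion.* The relations $Q^\uparrow$ and $Q^\downarrow$ are symmetric and contain $Q$. By (2), the claim applies to both of them with $e^-=e^+=z$. We obtain $\mathsf T\mathrel{Q^\uparrow}\mathsf F$ and $\mathsf T\mathrel{Q^\downarrow}\mathsf F$.

These two facts are exactly the hypotheses of the claim for $S=Q$. A third application gives $\mathsf T\mathrel Q\mathsf F$. We conclude by adding the three rules of Lemma 6, for new families. ∎

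**Theorem 18 (Optimality).** *An overlap check is sound if and only if all the pairs of rules that it relates are coherent. Thus coherence is the greatest sound overlap check.*

*Proof.* The condition is sufficient by Theorem 13. Conversely, suppose that the check relates two rules that are not coherent. They are rules for the same family $f$. An injective renaming of the families in the right-hand sides does not affect coherence. So, by condition 2 of Definition 16, we may assume that $f$ does not occur there. Lemma 17 then gives a finite inconsistent system, which passes the check by condition 1. ∎

**Example 19.** Suppose that a check accepts $E(x,x)\to\mathsf T$ together with a rule $E(p,q)\to\mathsf F$, for any patterns $p$ and $q$. By Theorem 18, it is unsound. So no refinement of unification can save the equality test while both reflexivity and recursion are unrestricted.

There are two remedies. One is to restrict recursion, as in Example 15. The other is to keep only the rules $E(p,p)\to\mathsf T$ with $p$ a pattern without variables, and $E(q,q')\to\mathsf F$ with $q$ and $q'$ clashing patterns. These rules are pairwise coherent: a tree that agrees with $p$ is included in $p$, so $q\theta$ and $q'\theta$ cannot both agree with it.

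### 4.4 Decidability

**Theorem 20.** *Coherence of two rules is decidable in polynomial time.*

*Proof.* Consider the branches of $l,r,l',r'$ and the paths that lead to their variables. Let $N$ be the greatest length of these words, and let $W$ be the set of their factors, including the empty word. The size of $W$ is polynomial. We write ${\downarrow}\alpha$ for the least tree containing the branch $\alpha$.

Suppose that the rules are not coherent. Let $\theta$ be a witness with the least total number of branches, and choose $wg\in r\theta$ and $wg'\in r'\theta$ with $g\ne g'$. By minimality, $\theta$ is the least valuation producing these two branches, so it is determined by $w$, $g$ and $g'$. We show that there are only polynomially many candidates for $w$.

Assume that $w\notin W$. Then $w$ has a prefix $p_0$ leading to a variable $x$ of $r$, and a prefix $q_0$ leading to a variable $y$ of $r'$. Let $o=p_0a=q_0b$ be the longer of the two. We have $o,a,b\in W$, and $w=o\,s\,i$ for a branch $s$ and an integer $i$. Moreover,
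$$\theta(x)={\downarrow}(a\,s\,i\,g),\qquad\theta(y)={\downarrow}(b\,s\,i\,g'),$$
and $\theta$ is empty elsewhere.

*Either $s\in W$, or $s$ is a prefix of $\kappa\kappa\kappa\cdots$ for a non-empty path $\kappa\in WW$.*

Let $s'$ be $s$ with its last symbol replaced by a new nullary constructor. The valuation $x\mapsto{\downarrow}(as')$, $y\mapsto{\downarrow}(bs)$ is smaller than $\theta$ and makes the right-hand sides clash. By minimality, it also makes the left-hand sides clash. But they agree under $x\mapsto{\downarrow}(as)$, $y\mapsto{\downarrow}(bs)$. So the clash is at the last letter of $p\,a\,s'$, for some path $p$ leading to $x$ in $l$, and the opposite branch is $p\,a\,s$.

If $p\,a\,s$ is a branch of $l'$, then $s\in W$. Otherwise, it is a prefix of $q\,b\,s$ for some path $q$ leading to $y$ in $l'$. It is a proper prefix, since $p\,a\,s\,i\,g$ and $q\,b\,s\,i\,g'$ do not clash. Hence $qb=pa\kappa$ for a non-empty path $\kappa\in WW$, and $s$ is a prefix of $\kappa s$. So $s$ is a prefix of $\kappa\kappa\kappa\cdots$.

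*The length of $s$ is less than $6N$.*

Otherwise $s\notin W$, and $s=\kappa s_0$ with $|\kappa|\le2N$ and $|s_0|\ge4N$. The branch $s_0$ is a prefix of $s$ and begins with $\kappa$. Replace $s$ by $s_0$ in $\theta$. The right-hand sides still clash. We show that the left-hand sides still agree, which contradicts minimality.

No clash appears with a branch of $l$ or $l'$, because these have length at most $N$, and $s_0$ and $s$ have the same first $N$ letters. It remains to compare $P\,s_0\,i\,g$ with $P'\,s_0\,i\,g'$. Here $P=pa$ and $P'=qb$, for arbitrary paths $p$ to $x$ in $l$ and $q$ to $y$ in $l'$. By symmetry, assume $|P|\le|P'|$.

- If $Ps_0$ is not a prefix of $P's_0$, the two words have the same first difference as $P\,s\,i\,g$ and $P'\,s\,i\,g'$. So they do not clash.
- Otherwise, $P'=P\mu$ and $\mu s_0=s_0\nu$, with $|\mu|\le2N$. As a prefix of $\mu s_0$, the word $s_0$ begins with $\mu\kappa$. As a prefix of $\kappa s_0$, it then also begins with $\kappa\mu$. Hence $\mu\kappa=\kappa\mu$, and $\mu s=\kappa\mu s_0=s\nu$. Both before and after the replacement, the two words thus consist of a common prefix followed by $i\,g$ and by $\nu\,i\,g'$. So they do not clash.

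We have shown that either $w\in W$, or $w=o\,s\,i$, where $o\in W$ and $s$ is a prefix of length less than $6N$ of a power of a word of $WW$. All symbols of $w$ occur in the rules, which also bounds $i$. If $g$ or $g'$ does not occur in the rules, it can be replaced by one of two fixed new nullary constructors without changing any clash.

There are therefore polynomially many triples $(w,g,g')$ to consider, each of polynomial size. For each of them, we build the corresponding valuation, if there is one, and test whether it is a witness. ∎

## 5 Related works and conclusion

For left-linear open families, consistency follows from the confluence of weakly orthogonal systems. By Lemma 9, coherence and compatibility coincide in this case. For general closed families, the result of [5] requires termination. Morris and Eisenberg [11] remove this assumption in a different calculus, where the use of a family must be justified by a constraint expressing that it is defined. Eisenberg [4, Section 5.10.5.1] leaves the addition of an equality test to his non-terminating calculus as future work. Theorem 13 applies to the original notion of type family and does not require termination.

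In rewriting theory, systems whose linearized left-hand sides do not overlap have unique normal forms [3, 15]. Chew's theorem, completely proved by Mano and Ogawa [9], extends this to systems in which any two rules have linearizations with only trivial root overlaps. By Lemma 9, constructor systems satisfying this condition are coherent. By Example 10, the converse fails.

Lemma 17 uses neither clause 2 nor clause 3 of Definition 3, so it is also a statement about ordinary rewriting. Apply it to $l\to\mathsf T$ and $l'\to\mathsf F$, where the linearizations of $l$ and $l'$ unify. It shows that, for constructor systems, non-overlap after linearization is the best pairwise condition on left-hand sides alone that ensures unique normal forms. Criteria that rewrite critical pairs using the rest of the system, such as those of Aoto and Toyama [1], are not overlap checks in our sense.

Kahrs and Smith [7] state that a rewriting system has unique normal forms if its rules do not overlap under unification over infinite terms. The five rules of Theorem 7(3) satisfy this hypothesis and make the normal forms $\mathsf T$ and $\mathsf F$ convertible. That statement therefore cannot hold as published.

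The construction in Lemma 12 follows the usual fixed-point semantics of recursive equations. What coherence adds is that non-left-linear rules can be interpreted by monotone functions. Domain models have recently been used by Carneiro et al. [2] to prove the injectivity of type constructors in non-normalizing dependent type theories.

Three questions remain. First, Theorem 18 is proved without kinds, and a kind discipline might make some incoherent pairs harmless. Second, stratification and termination are incomparable conditions, and it would be useful to have one criterion covering both. Third, we have not considered the injectivity annotations that Haskell allows on families.
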